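\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\uin}{u_{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}
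\DeclareMathOperator{\tr}{tr}

\title{A short proof of Leray--Hopf non-uniqueness for the $3D$ fractional
Navier--Stokes equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Lange, Rehmeier and Schenke states that the $3D$ Navier--Stokes equations with
dissipation $(-\Delta)^\alpha$ and transport noise have infinitely many global, H\"older
continuous, probabilistically strong solutions which share a deterministic initial datum and obey
the pathwise energy inequality up to a positive stopping time. We give a short, self-contained
proof, valid for $\alpha<10^{-7}$; the original range is $\alpha<\alpha_0\approx 8.7\cdot10^{-9}$.
The building blocks of our convex integration scheme solve the linear stochastic equation exactly,
so the noise is never approximated. The energy inequality comes from an energy profile whose slope
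is infinite at time zero.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the fractional Navier--Stokes equations with transport noise on the torus
$\T^3$,
\begin{equation}\label{SPDE}
\begin{cases}
du+\big(u\cdot\nabla u+(-\Delta)^\alpha u+\nabla p\big)\,dt
+\sum_{k\in K}(\sigma_k\cdot\nabla u)\bullet dB^k=0,\\
\dv u=0.
\end{cases}
\end{equation}
The set $K$ is finite, the $\sigma_k$ are arbitrary smooth divergence-free vector fields, the $B^k$
are independent standard Brownian motions, and $\bullet$ stands for Stratonovich integration.

\textbf{Main result.}
For $0<\alpha<10^{-7}$ we construct a continuum of global, adapted, H\"older continuous weak
solutions of \eqref{SPDE} with one deterministic initial value. Up to a common stopping time
$\tau_0>0$ they are pairwise different and satisfy, almost surely,
\begin{equation}\label{energy-ineq}
\frac12\|u(t)\|_{L^2}^2+\int_s^t\|(-\Delta)^{\alpha/2}u(r)\|_{L^2}^2\,dr
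\le\frac12\|u(s)\|_{L^2}^2\qquad\text{for all }0\le s\le t\le\tau_0 .
\end{equation}
This is Theorem \ref{thm:main}. It contains the main theorem of Lange, Rehmeier and Schenke
\cite[Theorem 2.4]{LRS}.

\textbf{State of the art: deterministic regime.}
Convex integration for continuous Euler flows goes back to De Lellis and Sz\'ekelyhidi \cite{DS},
and was refined in \cite{Isett,BDIS}, among many other works. Colombo, De Lellis and De Rosa
\cite{CDD} adapted it to obtain non-unique Leray--Hopf solutions of \eqref{SPDE} without noise for
$\alpha<1/5$, and De Rosa \cite{DR} reached $\alpha<1/3$. Their idea is to prescribe a kinetic
energy that falls faster than the dissipation requires.

\textbf{Stochastic regime.}
Hofmanov\'a, Lange and Pappalettera \cite{HLP} treated the Euler equations with transport noise.
They compose the velocity with the stochastic flow of the $\sigma_k$, approximate this flow by
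smooth ones using rough path theory, and allow the iterates to be slightly compressible. The proof
in \cite{LRS}, the only earlier one known to us, extends that scheme. It controls the interaction
of $(-\Delta)^\alpha$ with the approximate flows by interpolation of Besov spaces, and it follows
the dependence of all constants on the energy profile in order to arrive at \eqref{energy-ineq}.

\textbf{Our contribution.}
We give a proof in which none of these steps occurs. We work in the original variables with the
original noise, and every iterate is divergence free. The induction involves one small norm and one
large norm, and it has no separate energy estimate. Nothing is quoted from \cite{LRS}, \cite{HLP}
or any other convex integration paper. The external tools are textbook results, stated in Appendix
\ref{app}. As in \cite{LRS}, the energy inequality is obtained only up to a stopping time.

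\textbf{Proof and main novelties.} Three observations shorten the argument.
\begin{itemize}
\item We build the perturbation from exact solutions of the \emph{linear} equation
$dZ+\sum_k\cP(\sigma_k\cdot\nabla Z)\bullet dB^k=0$, where $\cP$ is the Leray projection. Then the
noise creates no error term. Over a short time such a solution is close in $L^q$ to its initial
value transported by the flow. This follows from It\^o's formula and the fact that commuting with
$\sigma_k\cdot\nabla$ does not raise the order of an operator (Lemma \ref{lem:linear}).
\item Each step uses a fixed family of such solutions, whose size is polynomial in the frequency.
A union bound controls all of them, at all steps, by a single increasing process $L$. The rest of
the iteration is pathwise.
\item The scheme needs only H\"older regularity in time. We can therefore take the energy to be
$e_0-\mathrm{const}\cdot t^{1/3}$. Near $t=0$ it falls faster than any bounded dissipation rate,
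whatever the constants in the construction are.
\end{itemize}
The other ingredients are borrowed. Beltrami waves, the decomposition of the stress, and the
Galilean correction of the phase come from \cite{DS}. Time cutoffs with alternating families of
waves come from \cite{Isett,BDIS}, frequency-localised amplitudes from \cite{IV}, and the
measurement of the stress in a Lebesgue norm from \cite{BV}. Energy profiles that are only H\"older
continuous appear in \cite{IO}. From \cite{HLP} we take the idea that rapidly growing frequencies
absorb the random constants, which yields global solutions directly.

\textbf{Further literature.}
Lemma \ref{lem:linear} is in the spirit of Egorov's theorem. For propagation of singularities in
stochastic hyperbolic equations see \cite{Ab}, and for Sobolev estimates on Leray-projected
transport noise see \cite{Go}. Non-uniqueness for $\alpha=1$ with transport noise, outside the
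Leray--Hopf class, is the subject of \cite{Pa}. Probabilistically strong measure-valued solutions
are constructed in \cite{GL}, and Onsager's exponent is reached for the Euler equations with
additive noise in \cite{LLZ}.

\textbf{Organisation of the paper.}
Section \ref{sec:main} contains the definitions and the theorem. Section \ref{sec:structure}
reduces the theorem to an existence statement, which Section \ref{sec:existence} derives from an
iterative proposition. The iteration step is defined in Section \ref{sec:scheme} and estimated in
Section \ref{sec:iter}. The two results on the linear equation are proved in Section
\ref{sec:linear}.

\paragraph{Notation.}
We fix
\[
\theta=10^{-7},\qquad q=10^8 .
\]
The torus $\T^3=\R^3/2\pi\Z^3$ carries its normalised measure, $\int$ is the spatial mean,
$\|\cdot\|_r$ is the $L^r(\T^3)$ norm, and $e_\kappa(x)=e^{\ii\kappa\cdot x}$. We put
\[
\|f\|_{T,r}=\sup_{0\le t\le T}\|f(t)\|_r,\qquad X_T=C^{1/3}([0,T];H^3(\T^3)).
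\]
The space $X_T$ is an algebra, it embeds in $C^{1/3}([0,T];C^1)$, and bounded Fourier multipliers
act on it, all with constants independent of $T$. For symmetric matrices we use the norm
\eqref{norm}, for which $|I|=1$. The constants in $\lesssim$ and $O(\cdot)$ are deterministic and
depend only on $\alpha$ and the $\sigma_k$.

With the convention that $\Delta^{-1}$ annihilates constants, let
\begin{gather*}
D_k=\sigma_k\cdot\nabla,\qquad \Lambda=(-\Delta)^\alpha,\qquad
\cQ=\nabla\Delta^{-1}\dv,\qquad \cP=\mathrm{Id}-\cQ,\\
\cR f=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^{\mathsf T},\qquad
\cS F=\cR\cP\dv F+\int F .
\end{gather*}
If $f$ is divergence free with mean zero, then $\dv\cR f=f$. The multiplier $\cS$ has order zero
and acts on fields of symmetric matrices. For such a field $F$ and a scalar function $\rho$,
\begin{equation}\label{S}
\cP\dv\cS F=\cP\dv F,\qquad \int\cS F=\int F,\qquad \cS(\rho I)=\Big(\int\rho\Big)I .
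\end{equation}

\section{Leray--Hopf solutions and main result}\label{sec:main}

\subsection{Leray--Hopf solutions}

Let $(\cF_t)_{t\ge0}$ be the augmented filtration of $(B^k)_{k\in K}$. It is right-continuous and
$\cF_0$ is trivial. We use the notion of solution of \cite[Definition 2.1]{LRS}.

\begin{dfn}\label{def:sol}
(i) An adapted pair $(u,p)$ with paths in $C(\R_+;L^2)$ is an \emph{analytically weak,
probabilistically strong solution} of \eqref{SPDE} with initial condition $\uin$ if $u$ is
divergence free, $u(0)=\uin$, and for each smooth divergence-free $\varphi$ and each $t\ge0$,
almost surely,
\begin{equation}\label{weak}
\langle u(t),\varphi\rangle=\langle\uin,\varphi\rangle
+\int_0^t\langle u,u\cdot\nabla\varphi-\Lambda\varphi\rangle\,ds
+\sum_{k\in K}\int_0^t\langle u,D_k\varphi\rangle\bullet dB^k .
\end{equation}
(ii) Given a stopping time $\tau_0$, such a solution is a \emph{$\tau_0$-Leray--Hopf solution} if
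$u$ has paths in $L^2_{\mathrm{loc}}(\R_+;H^\alpha)$ and \eqref{energy-ineq} holds almost surely.
\end{dfn}

We always take $p=-\Delta^{-1}\dv\dv(u\otimes u)$ and call $u$ the solution. This $p$ is adapted
and continuous in $L^2$ when $u$ is adapted and continuous in $L^4$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $0<\alpha<\theta=10^{-7}$. There are a deterministic $\uin\in C^\theta(\T^3,\R^3)$, a bounded
and almost surely positive stopping time $\tau_0$, and $\tau_0$-Leray--Hopf solutions $u^c$,
$c\in[\frac14,\frac12]$, of \eqref{SPDE} with initial condition $\uin$ and paths in
$C(\R_+;C^\theta(\T^3,\R^3))$. If $c\ne c'$, then almost surely $u^c(t)\ne u^{c'}(t)$ for every
$t\in(0,\tau_0]$.
\end{theorem}

\begin{rem}
(i) The threshold $\alpha_0\approx8.7\cdot10^{-9}$ of \cite{LRS} is smaller than $\theta$. Our
exponents are chosen for easy checking and are not optimised.

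(ii) Against test fields that are not divergence free, the pressure also has a martingale part
$\sum_kp_k\bullet dB^k$, with $\nabla p_k=-\cQ D_ku$. This part is absent from the reformulation in
\cite[Lemma 2.2]{LRS}, which we do not use, and in general it cannot be dropped. Without it,
testing with gradients gives $\sum_{a,b}\partial_a\sigma_k^b\,\partial_bu^a=0$ for all $k$. If the
matrices $\nabla\sigma_k(x)$ span the trace-free matrices at every $x$, this forces $u$ to be
constant in space.
\end{rem}

\section{Structure and conclusion of the proof}\label{sec:structure}

From now on $0<\alpha<\theta$.

\paragraph{Step 1: Solutions with a steep energy profile.}
Sections \ref{sec:existence}--\ref{sec:linear} establish the following statement.

\begin{prop}\label{prop:existence}
There are constants $e_0,\delta_0,M>0$, a deterministic $\uin\in C^\theta$ and a stopping time
$\tau$ with $0<\tau\le1$ almost surely, such that for each $c\in[\frac14,\frac12]$ equation
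\eqref{SPDE} has a solution $u^c$ with initial condition $\uin$, paths in $C(\R_+;C^\theta)$ and,
almost surely,
\begin{equation}\label{profile}
\|u^c(t)\|_2^2=e_0-3c\,\delta_0\,t^{1/3},\qquad \|u^c(t)\|_{C^\theta}\le M\qquad(0\le t\le\tau).
\end{equation}
\end{prop}

\paragraph{Step 2: Conclusion.}
Since $\alpha<\theta$, we have $C^\theta\subset H^\alpha$. Thus $u^c$ has paths in
$C(\R_+;H^\alpha)$, and $\|(-\Delta)^{\alpha/2}u^c\|_2^2\le M'$ on $[0,\tau]$ for a constant $M'>0$
independent of $c$ and $\omega$. Set
\[
\tau_0=\tau\wedge\big(\delta_0/(8M')\big)^{3/2}.
\]
For $0\le s<t\le\tau_0$,
\[
\tfrac12\|u^c(s)\|_2^2-\tfrac12\|u^c(t)\|_2^2
=\tfrac32c\,\delta_0\big(t^{1/3}-s^{1/3}\big)
\ge\tfrac18\delta_0\,t^{-2/3}(t-s)\ge M'(t-s).
\]
This implies \eqref{energy-ineq}. By \eqref{profile}, different values of $c$ give different
energies at every $t\in(0,\tau_0]$. Theorem \ref{thm:main} follows. \qed

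\section{Proof of Proposition \ref{prop:existence}}\label{sec:existence}

\subsection{The main iterative proposition}

An equation $du+\sum_k\cP D_ku\bullet dB^k=f\,dt$ always means the It\^o equation
\[
du=\Big(f+\tfrac12\sum_k(\cP D_k)^2u\Big)dt-\sum_k\cP D_ku\,dB^k\qquad\text{in }H^1 .
\]
An \emph{approximate solution} is a real, adapted pair $(u,R)$ with paths in $X_T$ for every $T$,
such that $u$ is divergence free, $R$ is a field of symmetric matrices, and
\begin{equation}\label{approx}
du+\sum_k\cP D_ku\bullet dB^k=-\big(\Lambda u+\cP\dv(u\otimes u+R)\big)\,dt .
\end{equation}

\begin{prop}[Main iterative proposition]\label{prop:iter}
There are a constant $C_*\ge2$ and an adapted process $L\ge1$, with almost surely finite and
non-decreasing paths, for which the following holds. For every integer $m\ge2$, every
$\delta\in(0,1]$ and every approximate solution $(u,R)$ there is an approximate solution
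$(u',R')=(u+w,R')$ such that, almost surely, for all $T>0$ and with
\[
N=L(T)+\delta^{-1}+\|u\|_{X_T}+\|R\|_{X_T},
\]
one has
\begin{align}
\|w\|_{T,2q}&\le C_*(\delta+\|R\|_{T,q})^{1/2}+C_*N^3m^{-1},\label{it:w}\\
\|R'\|_{T,q}&\le C_*N^6m^{-1},\label{it:R}\\
\|w\|_{X_T}+\|R'\|_{X_T}&\le C_*N^8m^{254}.\label{it:X}
\end{align}
If $\|R\|_{T,q}\le\delta/2$, then also
\begin{equation}\label{it:energy}
\int(u'\otimes u'+R')=\int(u\otimes u+R)+\delta I\qquad\text{on }[0,T].
\end{equation}
The value $(u',R')(0)$ is a deterministic function of $m$, $\delta$ and $(u,R)(0)$.
\end{prop}

\subsection{The iteration}

\textbf{The stopping time and the parameters.}
The limit $L(0+)$ is $\cF_0$-measurable, hence almost surely constant. Let $L_0=L(0+)+1$ and
\[
\tau=1\wedge\inf\{T>0:L(T)>L_0\}.
\]
This is an almost surely positive stopping time, and $L(T)\le L_0$ for $T<\tau$. For a large
integer $m_0$ put
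\[
m_{n+1}=m_n^{4000},\qquad \delta_n=m_n^{-1/8000},\qquad\text{so that }\delta_{n+1}=m_n^{-1/2}.
\]
Start from the approximate solution
\[
u_0=0,\qquad R_0(t)=-c\,\delta_0\,t^{1/3}I .
\]
Obtain $(u_{n+1},R_{n+1})=(u_n+w_n,R_{n+1})$ from $(u_n,R_n)$ by Proposition \ref{prop:iter} with
$m=m_n$ and $\delta=\delta_n$, and write $N_n=N_n(T)$ for the corresponding $N$. For $T<\tau$ we
have $N_0\le L_0+m_0^{1/8000}+O(1)$. So we can fix $m_0$, independently of $c$ and $\omega$, such
that
\[
m_0^{1/10}\ge2C_*\qquad\text{and}\qquad N_0(T)\le m_0^{1/15}\ \text{ for }T<\tau .
\]

\textbf{Bounds.}
Fix any $T>0$. By \eqref{it:X},
\[
N_{n+1}\le N_n+m_n^{1/2}+C_*N_n^8m_n^{254}\le N_n^8m_n^{255}.
\]
Hence $x_n=\log N_n/\log m_n$ satisfies $x_{n+1}\le(8x_n+255)/4000$. The right-hand side is an
increasing contraction with fixed point $255/3992<1/15$. Therefore $N_n\le m_n^{1/15}$ for all
$n\ge n_0(T,\omega)$, where $n_0$ is finite, and $n_0=0$ if $T<\tau$. For $n\ge n_0$, estimate
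\eqref{it:R} gives $\|R_{n+1}\|_{T,q}\le C_*m_n^{-3/5}\le\delta_{n+1}/2$. Also
$\|R_0\|_{1,q}\le\delta_0/2$. Together with \eqref{it:w} and \eqref{it:X}, this shows that
\begin{equation}\label{bounds}
\|R_n\|_{T,q}\le\delta_n/2,\qquad \|w_n\|_{T,2q}\lesssim m_n^{-1/16000},\qquad
\|w_n\|_{X_T}\le m_n^{255}
\end{equation}
for all $n>n_0$, and for all $n\ge0$ if $T<\tau$. For these $n$, the interpolation inequality
\eqref{GN} with $\vartheta=2\cdot10^{-7}$ yields
\begin{equation}\label{holder}
\sup_{t\le T}\|w_n(t)\|_{C^\theta}\lesssim m_n^{-(1-\vartheta)/16000+255\vartheta}
\le m_n^{-10^{-5}}.
\end{equation}

\textbf{The limit.}
Almost surely and for every $T$, the sequence $u_n$ converges in $C([0,T];C^\theta)$ to an adapted,
divergence-free process $u=u^c$, and $R_n\to0$ in $C([0,T];L^q)$. Test \eqref{approx} with a smooth
divergence-free $\varphi$ and let $n\to\infty$. The It\^o integrals converge in probability, and we
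obtain
\[
d\langle u,\varphi\rangle
=\Big\langle u,\,u\cdot\nabla\varphi-\Lambda\varphi+\tfrac12\sum_k(\cP D_k)^2\varphi\Big\rangle dt
+\sum_k\langle u,\cP D_k\varphi\rangle\,dB^k .
\]
The same identity for the test field $\cP D_k\varphi$ shows that
$\langle u,D_k\varphi\rangle=\langle u,\cP D_k\varphi\rangle$ is a semimartingale, whose
covariation with $B^k$ is $\int_0^t\langle u,(\cP D_k)^2\varphi\rangle\,ds$. Thus \eqref{weak}
holds.

Since $(u_0,R_0)(0)=(0,0)$, all values $(u_n,R_n)(0)$ are deterministic and independent of $c$.
So is $\uin=\lim u_n(0)$. For $t<\tau$, \eqref{bounds} and \eqref{it:energy} give
\[
\int(u_n\otimes u_n+R_n)(t)=\Big(\sum_{j<n}\delta_j-c\,\delta_0\,t^{1/3}\Big)I .
\]
Taking the trace and the limit, we get the identity in \eqref{profile} with $e_0=3\sum_j\delta_j$.
The bound in \eqref{profile} is the sum of \eqref{holder} over $n\ge0$. Both extend to $t=\tau$ by
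continuity. \qed

\section{Convex integration scheme}\label{sec:scheme}

\subsection{Choice of parameters}

The frequency of the waves, their lifetime, and the frequency cutoff for their amplitudes are
\[
\lambda=m^{20},\qquad h=m^{-19},\qquad \mu=m^2 .
\]
Take a real $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(\cdot-j)^2=1$. For integers
$j\ge0$ set
\[
\chi_j(t)=\chi(t/h-j),\qquad s_j=\max(j-1,0)\,h,\qquad J_j=[s_j,(j+1)h].
\]
On $\R_+$ we have $\sum_j\chi_j^2=1$, and $\chi_j$ is supported in $J_j$. At any time at most two
of the $\chi_j$ are non-zero, and their indices are consecutive.

Fix a real, even $\zeta\in C_c^\infty(\{|\kappa|<1\})$ with $\zeta(0)=1$, and let $\Pi_\nu$ be the
Fourier multiplier with symbol $\zeta(\cdot/\nu)$. It is the convolution with a rescaled Schwartz
function of integral one. Hence, uniformly in $\nu>0$ and $r\in[1,\infty]$,
\begin{equation}\label{cutoff}
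\|\Pi_\nu f\|_r\lesssim\|f\|_r,\qquad \|f-\Pi_\nu f\|_r\lesssim\nu^{-1}\|\nabla f\|_r .
\end{equation}

\subsection{Beltrami waves}

Let $\Xi_j$ consist of the cyclic permutations of $(\pm1,\pm2,0)$ if $j$ is even, and of
$(\pm2,\pm1,0)$ if $j$ is odd. These are two disjoint symmetric sets of twelve vectors of length
$\sqrt5$. Choose unit vectors $v_\xi=v_{-\xi}$ orthogonal to $\xi$, and put
\[
b_\xi=\tfrac1{\sqrt2}\big(v_\xi+\tfrac{\ii}{\sqrt5}\,\xi\times v_\xi\big),\qquad
M_\xi=-\tfrac{\ii}{5}(\xi\otimes b_\xi+b_\xi\otimes\xi).
\]
Then $b_{-\xi}=\overline{b_\xi}$, $\xi\cdot b_\xi=0$, $\ii\xi\times b_\xi=\sqrt5\,b_\xi$,
$M_\xi\xi=-\ii b_\xi$ and $\cR(b_\xi e_{\lambda\xi})=\lambda^{-1}M_\xi e_{\lambda\xi}$.

\begin{lem}\label{lem:algebra}
For $\xi,\xi'\in\Xi_0\cup\Xi_1$,
\begin{equation}\label{beltrami}
(b_\xi\otimes b_{\xi'}+b_{\xi'}\otimes b_\xi)(\xi+\xi')=(b_\xi\cdot b_{\xi'})(\xi+\xi').
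\end{equation}
There are linear forms $\ell_\xi=\ell_{-\xi}$ on the real symmetric matrices, with
$\ell_\xi(I)=\frac14$, such that
\begin{equation}\label{decomp}
F=\sum_{\xi\in\Xi_j}\ell_\xi(F)\,b_\xi\otimes b_{-\xi}\qquad\text{for all }F\text{ and }j.
\end{equation}
\end{lem}

\begin{proof}
We have $b_{\xi'}\times(\xi\times b_\xi)+b_\xi\times(\xi'\times b_{\xi'})=0$, because both inner
products are the same multiple of $b_\xi$ and $b_{\xi'}$, respectively. Expanding the triple
products gives \eqref{beltrami}.

The six matrices $\xi\otimes\xi$, $\pm\xi\in\Xi_j$, form a basis of the symmetric matrices. Indeed,
differences of two of them give the off-diagonal matrices, and sums give the three cyclic shifts of
$\operatorname{diag}(1,4,0)$ or of $\operatorname{diag}(4,1,0)$, which are independent. Applying
the bijection $F\mapsto(\tr F)I-F$, we see that the six matrices
\[
I-\tfrac15\xi\otimes\xi=b_\xi\otimes b_{-\xi}+b_{-\xi}\otimes b_\xi
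\]
form a basis too. Their sum is $4I$. Let $\ell_\xi$ be the coordinates in this basis.
\end{proof}

The norm on symmetric matrices announced in the introduction is
\begin{equation}\label{norm}
|F|=4\max_{\xi\in\Xi_0\cup\Xi_1}|\ell_\xi(F)| .
\end{equation}

\subsection{Waves carried by the noise}

Let $\Phi_{s,t}$ be the volume-preserving flow of $d\Phi=\sum_k\sigma_k(\Phi)\bullet dB^k$ started
at time $s$. Operators of order $r$ are understood as in (A1) of the appendix. The two results of
this subsection are proved in Section \ref{sec:linear}.

\begin{lem}\label{lem:linear}
Let $s\ge0$, and let $f:\T^3\to\C^3$ be deterministic, smooth, divergence free and of mean zero.
There is an adapted process $(Z(t))_{t\ge s}$, continuous in every Sobolev space, divergence free
and of mean zero, with
\begin{equation}\label{linear}
dZ+\sum_k\cP D_kZ\bullet dB^k=0,\qquad Z(s)=f .
\end{equation}
The map $f\mapsto Z$ commutes with complex conjugation. For every operator $\cA$ of order $r$ and
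every $\varepsilon\in(0,1]$,
\begin{align}
\E\sup_{s\le t\le s+\varepsilon}\big\|\cA Z(t)-(\cA f)\circ\Phi_{s,t}^{-1}\big\|_{2q}^{2q}
&\le C_{\cA}\,\varepsilon^q\,\|f\|_{W^{r,2q}}^{2q},\label{egorov}\\
\E\|Z\|_{C^{1/3}([s,s+1];H^3)}^{2q}&\lesssim\|f\|_{W^{5,2q}}^{2q},\label{Zholder}
\end{align}
where $C_\cA$ does not depend on $s$, $\varepsilon$ or $f$.
\end{lem}

For $j\ge0$, $\xi\in\Xi_j$ and $l\in\Z^3$ with $|l|\le\mu$, let $Z_{j,\xi,l}$ be this solution for
$s=s_j$ and $f=\cP(b_\xi e_{\lambda\xi+l})$. For a Lipschitz function $A:\T^3\to\C$ with Fourier
coefficients $\hat A(l)$, and for $t\in J_j$, define
\[
W_{j,\xi}[A](t)=\sum_{|l|\le\mu}\zeta(l/\mu)\,\hat A(l)\,Z_{j,\xi,l}(t),\qquad
\psi_{j,\xi}(t)=e_{\lambda\xi}\circ\Phi_{s_j,t}^{-1},
\]
and put $\|A\|_*=\|A\|_\infty+m^{-1}\|\nabla A\|_\infty$. The next proposition says that
$W_{j,\xi}[A]$ behaves like a Beltrami wave with amplitude $A$ and phase factor $\psi_{j,\xi}$.

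\begin{prop}\label{prop:waves}
There is an adapted process $L\ge1$, with almost surely finite and non-decreasing paths, such that
the following holds almost surely. Let $m\ge2$, $T>0$, $s_j\le T$, $\xi\in\Xi_j$, and write
$W=W_{j,\xi}$, $\psi=\psi_{j,\xi}$, $J=J_j\cap[0,T]$. Then at all times in $J$, and for all
Lipschitz $A$,
\begin{gather}
\|W[A]-A\psi b_\xi\|_{2q}+\|\lambda\cR W[A]-A\psi M_\xi\|_{2q}+\|\cR\Lambda W[A]\|_{2q}
\lesssim L(T)\,m^{-1}\|A\|_*,\label{W1}\\
\|\nabla(\psi e_{-\lambda\xi})\|_{2q}\lesssim L(T)\,\lambda m^{-1}.\label{W2}
\end{gather}
If $A$ also depends on $t$ and is $C^1$ in $t$, then
\begin{equation}\label{W3}
\big\|t\mapsto W[A(t)](t)\big\|_{C^{1/3}(J;H^3)}
\lesssim L(T)\,m^{107}\sup_{J\times\T^3}\big(|A|+|\partial_tA|\big).
\end{equation}
\end{prop}

This $L$ is the process in Proposition \ref{prop:iter}.

\subsection{The perturbation}

Let $(u,R)$ be an approximate solution. For $j\ge0$ and $\xi\in\Xi_j$ define
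\begin{align*}
\rho_j&=|R(s_j)|+\max\Big\{\delta-\int|R(s_j)|,\ \frac\delta2\Big\},\\
a_{j,\xi}&=\big(\ell_\xi(\rho_jI+R(s_j))\big)^{1/2},\\
A_{j,\xi}(t)&=\chi_j(t)\,a_{j,\xi}\,\exp\big(-\ii\lambda(t-s_j)\,\xi\cdot u(s_j)\big).
\end{align*}
By \eqref{norm}, the square root is taken of a positive quantity:
\begin{equation}\label{a}
\delta/8\le a_{j,\xi}^2\le\delta+|R(s_j)| .
\end{equation}
The perturbation and its drift are
\[
w(t)=\sum_{j,\xi}W_{j,\xi}[A_{j,\xi}(t)](t),\qquad
\dot w(t)=\sum_{j,\xi}W_{j,\xi}[\partial_tA_{j,\xi}(t)](t),
\]
where the terms with index $j$ are zero outside $J_j$. Both processes are divergence free and have
mean zero. They are real, since $A_{j,-\xi}=\overline{A_{j,\xi}}$ and
$Z_{j,-\xi,-l}=\overline{Z_{j,\xi,l}}$. The Fourier coefficients of $A_{j,\xi}(t)$ are
$\cF_{s_j}$-measurable and smooth in $t$. Hence $w$ and $\dot w$ are adapted, and the product rule
and \eqref{linear} give
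\begin{equation}\label{weq}
dw+\sum_k\cP D_kw\bullet dB^k=\dot w\,dt .
\end{equation}

\subsection{The new Reynolds stress}

With $\rho=\sum_j\chi_j^2\rho_j$, set $u'=u+w$ and
\begin{equation}\label{newR}
R'=\cS\big[R+\rho I-w\otimes w-u\otimes w-w\otimes u-\cR\dot w-\cR\Lambda w\big].
\end{equation}
By \eqref{S},
\[
\cP\dv(u'\otimes u'+R')=\cP\dv(u\otimes u+R)-\dot w-\Lambda w .
\]
Adding \eqref{approx} and \eqref{weq}, we see that $(u',R')$ solves \eqref{approx}.

\section{Proof of the main iterative proposition}\label{sec:iter}

We fix $T$ and argue pathwise on $[0,T]$. Only indices $j$ with $s_j\le T$ occur, and at each time
the sums over $(j,\xi)$ have at most $24$ non-zero terms.

\subsection{The amplitudes and the \texorpdfstring{$X_T$}{XT} estimate}

From \eqref{a} we get $\|a_{j,\xi}\|_\infty\lesssim N$ and
$\|\nabla a_{j,\xi}\|_\infty\lesssim\delta^{-1/2}\|\nabla R(s_j)\|_\infty\lesssim N^2$. On $J_j$ the
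exponential factor of $A_{j,\xi}$ has modulus one and gradient $O(\lambda hN)=O(mN)$. A time
derivative of this factor costs $O(\lambda N)$, and one of $\chi_j$ costs $O(h^{-1})=O(\lambda/m)$.
Therefore $\|A_{j,\xi}\|_\infty\lesssim N$ and
\begin{gather}
\|\partial_t^rA_{j,\xi}\|_*\lesssim\lambda^rN^{r+2}\qquad(r=0,1,2),\label{A1}\\
\big\|\lambda^{-1}\partial_tA_{j,\xi}+\ii(\xi\cdot u(s_j))A_{j,\xi}\big\|_\infty\lesssim Nm^{-1}.
\label{A2}
\end{gather}
Now \eqref{W3} gives
\[
\|w\|_{X_T}\lesssim N^4m^{127},\qquad\|\dot w\|_{X_T}\lesssim N^5m^{147}.
\]
In \eqref{newR}, the term $\cS(\rho I)=\sum_j\chi_j^2(\int\rho_j)I$ has $X_T$ norm $O(Nh^{-1})$.
The multipliers $\cS$, $\cR$ and $\cR\Lambda$ are bounded, and $X_T$ is an algebra. This proves
\eqref{it:X}, the largest term being $w\otimes w$. In particular $(u',R')$ is an approximate
solution.

\subsection{The \texorpdfstring{$L^q$}{Lq} estimates}

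\textbf{Estimate for $w$.}
Let $w^\circ=\sum_{j,\xi}A_{j,\xi}\psi_{j,\xi}b_\xi$. By \eqref{a}, \eqref{W1} and \eqref{A1},
\begin{equation}\label{wo}
\|w^\circ\|_\infty\lesssim N,\qquad
\|w^\circ\|_{2q}\lesssim(\delta+\|R\|_{T,q})^{1/2},\qquad
\|w-w^\circ\|_{2q}\lesssim N^3m^{-1}.
\end{equation}
This proves \eqref{it:w}.

\textbf{Estimate for $R'$.}
The oscillating terms are handled by the following lemma.

\begin{lem}\label{lem:osc}
Let $\eta\in\Z^3\setminus\{0\}$, and let $F\in W^{1,q}$ be a field of complex symmetric matrices
with $F\eta=f\eta$ for a scalar function $f$. Then
$\|\cS(Fe_{\lambda\eta})\|_q\lesssim\lambda^{-1}\|\nabla F\|_q$.
\end{lem}

\begin{proof}
Put $\tilde F=\Pi_{\lambda/2}F$ and $\tilde f=\Pi_{\lambda/2}f$. By \eqref{cutoff} and the
boundedness of $\cS$ on $L^q$, it suffices to estimate $G=\cS(\tilde Fe_{\lambda\eta})$. All
frequencies of $\tilde Fe_{\lambda\eta}$ have length greater than $\lambda/2$, so this field has
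mean zero and $\Pi_{\lambda/2}G=0$. Since $\cP$ annihilates gradients and
$(\tilde F-\tilde fI)\eta=0$,
\[
G=\cR\cP\dv\big((\tilde F-\tilde fI)e_{\lambda\eta}\big)
=\cR\cP\big(e_{\lambda\eta}\dv(\tilde F-\tilde fI)\big).
\]
The operator $\nabla\cR\cP$ has order zero, and $f=\eta\cdot F\eta/|\eta|^2$. Using \eqref{cutoff}
again, we get
$\|G\|_q=\|G-\Pi_{\lambda/2}G\|_q\lesssim\lambda^{-1}\|\nabla G\|_q
\lesssim\lambda^{-1}\|\nabla F\|_q$.
\end{proof}

Write $F\approx F'$ if $\|F-F'\|_{T,q}\lesssim N^6m^{-1}$. On $J_j$, both $u-u(s_j)$ and $R-R(s_j)$
are $O(Nh^{1/3})=O(Nm^{-1})$ in the supremum norm. Combining this with \eqref{wo} and H\"older's
inequality, we find
\[
R\approx\sum_j\chi_j^2R(s_j),\qquad w\otimes w\approx w^\circ\otimes w^\circ,\qquad
u\otimes w\approx\sum_{j,\xi}A_{j,\xi}\psi_{j,\xi}\,u(s_j)\otimes b_\xi .
\]
Next apply \eqref{W1} to the amplitudes $A_{j,\xi}$ and $\lambda^{-1}\partial_tA_{j,\xi}$. With
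\eqref{A1} and \eqref{A2} this gives
\[
\cR\Lambda w\approx0,\qquad
\cR\dot w\approx-\ii\sum_{j,\xi}(\xi\cdot u(s_j))\,A_{j,\xi}\psi_{j,\xi}\,M_\xi .
\]
Introduce
\[
g_{j,\xi}=A_{j,\xi}\psi_{j,\xi}e_{-\lambda\xi},\qquad
U_{j,\xi}=u(s_j)\otimes b_\xi+b_\xi\otimes u(s_j)-\ii(\xi\cdot u(s_j))M_\xi .
\]
Then $w^\circ=\sum_{j,\xi}g_{j,\xi}b_\xi e_{\lambda\xi}$, and the bracket in \eqref{newR} is
\begin{equation}\label{bracket}
\approx\ \sum_j\chi_j^2\big(R(s_j)+\rho_jI\big)-w^\circ\otimes w^\circ
-\sum_{j,\xi}g_{j,\xi}U_{j,\xi}\,e_{\lambda\xi}.
\end{equation}
Expand $w^\circ\otimes w^\circ$ as a sum over $(j,\xi)$ and $(j',\xi')$. In a non-zero term,
$|j-j'|\le1$. So $\xi+\xi'=0$ forces $j=j'$, because $\Xi_j$ and $\Xi_{j+1}$ are disjoint. As
$g_{j,\xi}g_{j,-\xi}=\chi_j^2a_{j,\xi}^2$, identity \eqref{decomp} shows that these terms cancel the
first sum in \eqref{bracket}. Thus \eqref{bracket} equals
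\[
-\frac12\sum_{\xi+\xi'\ne0}g_{j,\xi}\,g_{j',\xi'}
\big(b_\xi\otimes b_{\xi'}+b_{\xi'}\otimes b_\xi\big)e_{\lambda(\xi+\xi')}
-\sum_{j,\xi}g_{j,\xi}U_{j,\xi}\,e_{\lambda\xi}.
\]
Every term here has the form $Fe_{\lambda\eta}$ required in Lemma \ref{lem:osc}. For the first sum
this is \eqref{beltrami}. For the second, $M_\xi\xi=-\ii b_\xi$ gives
\[
U_{j,\xi}\,\xi=(\xi\cdot u(s_j))b_\xi-(\xi\cdot u(s_j))b_\xi=0 .
\]
By \eqref{A1} and \eqref{W2},
\[
\|g_{j,\xi}\|_\infty\lesssim N,\qquad
\|\nabla g_{j,\xi}\|_q\lesssim N^2m+N^2\lambda m^{-1}\lesssim N^2\lambda m^{-1},\qquad
\|U_{j,\xi}\|_{C^1}\lesssim N .
\]
So $\|\nabla F\|_q\lesssim N^3\lambda m^{-1}$ in each term, and Lemma \ref{lem:osc} gives
$\|\cS(Fe_{\lambda\eta})\|_q\lesssim N^3m^{-1}$. Since $\cS$ is bounded on $L^q$, we conclude that
$R'\approx0$, which is \eqref{it:R}.

\subsection{The energy and the initial value}

The range of $\cR$ consists of fields with mean zero. Hence \eqref{S} and \eqref{newR} give
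\[
\int(u'\otimes u'+R')=\int(u\otimes u+R)+\Big(\sum_j\chi_j^2\int\rho_j\Big)I .
\]
If $\|R\|_{T,q}\le\delta/2$, then $\int|R(s_j)|\le\delta/2$, and so $\int\rho_j=\delta$ whenever
$s_j\le T$. This proves \eqref{it:energy}.

At $t=0$ only $j=0$ contributes to $w$, $\dot w$ and $\rho$. The fields $Z_{0,\xi,l}(0)$ are
deterministic, and $\rho_0$ and $A_{0,\xi}$ are determined by $(u,R)(0)$. Hence so is
$(u',R')(0)$. Proposition \ref{prop:iter} is proved. \qed

\section{Proofs of the linear estimates}\label{sec:linear}

\subsection{The linear equation}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Write $\Phi=\Phi_{s,t}$, and define
\[
\cK_kZ=\cQ(Z\cdot\nabla\sigma_k),\qquad\cG_k=\cK_k-D_k .
\]
The operator $\cK_k$ has order zero. Since $\dv\sigma_k=0$, we have
$\dv(D_kZ)=D_k\dv Z+\dv(Z\cdot\nabla\sigma_k)$. Consequently
\begin{equation}\label{divG}
\dv\cG_kZ=-D_k\dv Z,\qquad\text{and}\qquad\cG_kZ=-\cP D_kZ\ \text{ if }\dv Z=0 .
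\end{equation}

\textbf{Existence.}
The operator $\cM_k=[D_k,\cK_k]+\cK_k^2$ also has order zero. Consider the It\^o equation
\[
dV=\sum_k\big[\cK_k(V\circ\Phi^{-1})\big]\circ\Phi\,dB^k
+\frac12\sum_k\big[\cM_k(V\circ\Phi^{-1})\big]\circ\Phi\,dt,\qquad V(s)=f .
\]
By (A1) and (A2), its coefficients satisfy the assumptions of (A3) in $H^n$ for every integer
$n\ge0$. It has a unique global solution in each of these spaces, and by uniqueness it is the same
for all $n$. Uniqueness also shows that $f\mapsto V$ commutes with conjugation.

Set $Z=V\circ\Phi^{-1}$. For smooth $\varphi$ we have
$\langle Z,\varphi\rangle=\langle V,\varphi\circ\Phi\rangle$. Apply It\^o's product rule to the
right-hand side, and use that $D_k$ is skew-adjoint and $\cM_k+D_k^2-2D_k\cK_k=\cG_k^2$. The result
is
\begin{equation}\label{Zito}
dZ=\sum_k\cG_kZ\,dB^k+\frac12\sum_k\cG_k^2Z\,dt .
\end{equation}

\textbf{The basic identity.}
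If $\cA$ has order $r$, then by (A1) so have
\[
\cA_k:=D_k\cA+\cA\cG_k=[D_k,\cA]+\cA\cK_k\qquad\text{and}\qquad
\cA_{kk}:=(\cA_k)_k=D_k^2\cA+2D_k\cA\cG_k+\cA\cG_k^2 .
\]
The It\^o--Wentzell formula \eqref{IW} and \eqref{Zito} give
\begin{equation}\label{basic}
d\big[(\cA Z)\circ\Phi\big]=\sum_k(\cA_kZ)\circ\Phi\,dB^k
+\frac12\sum_k(\cA_{kk}Z)\circ\Phi\,dt .
\end{equation}
For $\cA=\dv$ we have $\cA_k=0$ by \eqref{divG}, so $Z$ stays divergence free. Then \eqref{Zito} is
\eqref{linear}. The mean of $Z$ stays zero because every field in the range of $\cG_k$ has mean
zero.

\textbf{Estimates.}
Apply the Burkholder--Davis--Gundy and H\"older inequalities to \eqref{basic} at each point $x$,
and integrate in $x$. Since $\Phi$ preserves volume and $\cA_k,\cA_{kk}$ map $W^{r,2q}$ to
$L^{2q}$, we obtain
\begin{equation}\label{BDG}
\E\sup_{s\le t\le s+\varepsilon}\big\|(\cA Z(t))\circ\Phi_{s,t}-\cA f\big\|_{2q}^{2q}
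\le C_\cA\,\varepsilon^{q-1}\int_s^{s+\varepsilon}\E\|Z(t)\|_{W^{r,2q}}^{2q}\,dt .
\end{equation}
The same holds with $t$ stopped at a stopping time. Take $\cA=(1-\Delta)^{r/2}$, and stop when
$\|Z\|_{W^{r,2q}}$ reaches a given level. Gronwall's and Fatou's lemmas give
\begin{equation}\label{apriori}
\sup_{s\le t\le s+1}\E\|Z(t)\|_{W^{r,2q}}^{2q}\le C_r\|f\|_{W^{r,2q}}^{2q}.
\end{equation}
Inserting this in \eqref{BDG}, and using once more that $\Phi$ preserves volume, proves
\eqref{egorov}.

Finally, apply the Burkholder--Davis--Gundy inequality in $H^3$ to \eqref{Zito}. With
\eqref{apriori} for $r=5$ it gives
$\E\|Z(t)-Z(t')\|_{H^3}^{2q}\lesssim|t-t'|^q\|f\|_{W^{5,2q}}^{2q}$ for $t,t'\in[s,s+1]$.
Kolmogorov's criterion yields \eqref{Zholder}.
\end{proof}

\subsection{The waves}

\begin{proof}[Proof of Proposition \ref{prop:waves}]
Fix $m,j,\xi,l$, and abbreviate $Z=Z_{j,\xi,l}$, $\psi=\psi_{j,\xi}$, $\Phi=\Phi_{s_j,t}$. For
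$T\ge s_j$ and $J=J_j\cap[0,T]$ define
\begin{align*}
Y(T)={}&m^7\sup_J\Big(\|Z-e_l\psi b_\xi\|_{2q}+\|\lambda\cR Z-e_l\psi M_\xi\|_{2q}
+\|\cR\Lambda Z\|_{2q}\Big)\\
&+m\sup_J\|\nabla\Phi^{-1}-I\|_{2q}+m^{-101}\|Z\|_{C^{1/3}(J;H^3)} .
\end{align*}

\textbf{One mode.}
We claim that the $L^{2q}(\Omega)$ norm of $Y(T)$ is $O(m^{-1/2})$. Let $\kappa=\lambda\xi+l$ and
$f=\cP(b_\xi e_\kappa)$. Then $\kappa/\lambda=\xi+O(\mu/\lambda)$ and
$\|f\|_{W^{r,2q}}\le C_r\lambda^r$ for every real $r$. The symbols of $\cP$ and $\cR$ are smooth and
homogeneous away from the origin, so
\[
f=\big(b_\xi+O(\mu/\lambda)\big)e_\kappa,\qquad
\lambda\cR f=\big(M_\xi+O(\mu/\lambda)\big)e_\kappa,\qquad
\|\cR\Lambda f\|_\infty\lesssim\lambda^{2\alpha-1}.
\]
Moreover $e_\kappa\circ\Phi^{-1}=(e_l\circ\Phi^{-1})\,\psi$, and
\[
\|e_l\circ\Phi^{-1}-e_l\|_{2q}=\|e_l-e_l\circ\Phi\|_{2q}\le\mu\|\Phi-\mathrm{id}\|_{2q}.
\]
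Use \eqref{flow}, and \eqref{egorov} with $\varepsilon=2h$ for the operators $\mathrm{Id}$, $\cR$
and $\cR\Lambda$, whose orders are $0$, $-1$ and $2\alpha-1$. The first supremum in $Y(T)$ then has
$L^{2q}(\Omega)$ norm
\[
\lesssim\mu h^{1/2}+\mu/\lambda+\lambda^{2\alpha-1}\lesssim m^{-15/2}.
\]
Since $\det\nabla\Phi=1$, the matrix $(\nabla\Phi^{-1})\circ\Phi$ is the adjugate of $\nabla\Phi$.
It therefore differs from $I$ by $O(|\nabla\Phi-I|+|\nabla\Phi-I|^2)$. By \eqref{flow}, the second
supremum has norm $O(h^{1/2})$. By \eqref{Zholder}, the H\"older norm of $Z$ has norm
$O(\lambda^5)=O(m^{100})$. The claim follows.

\textbf{All modes.}
Let $L(T)=1+\sup Y(T)$, where the supremum runs over all $m\ge2$ and all $(j,\xi,l)$ with
$s_j\le T$. This process is adapted and non-decreasing. For a given $m$ there are
$O((1+T)h^{-1}\mu^3)=O((1+T)m^{25})$ such triples. Hence
\[
\E(L(T)-1)^{2q}\lesssim(1+T)\sum_{m\ge2}m^{25-q}<\infty,
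\]
and almost surely $L$ is finite at all times.

\textbf{Summation.}
The sum defining $W[A]$ has $O(\mu^3)=O(m^6)$ terms, and its coefficients are $O(\|A\|_\infty)$. So
the definition of $L$ gives \eqref{W1} with $\Pi_\mu A$ in place of $A$ in the terms $A\psi b_\xi$
and $A\psi M_\xi$. By \eqref{cutoff},
\[
\|A-\Pi_\mu A\|_\infty\lesssim m^{-2}\|\nabla A\|_\infty\le m^{-1}\|A\|_*,
\]
and \eqref{W1} follows. The same count gives \eqref{W3}, because each coefficient has
$C^{1/3}(J)$ norm $O(\sup(|A|+|\partial_tA|))$. Finally,
$|\nabla(\psi e_{-\lambda\xi})|\lesssim\lambda|\nabla\Phi^{-1}-I|$, which gives \eqref{W2}.
\end{proof}

\appendix
\section{Standard tools}\label{app}

Apart from It\^o calculus, the Burkholder--Davis--Gundy inequality and Kolmogorov's continuity
criterion, we have used the following facts.

\paragraph{(A1) Pseudodifferential operators \cite{Taylor}.}
An \emph{operator of order $r$} is a matrix of pseudodifferential operators on $\T^3$ with symbols
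in $S^r_{1,0}$. Multiplication by a smooth function has order $0$. A Fourier multiplier whose
symbol is smooth and homogeneous of degree $r$ away from the origin has order $r$, and so has
$(1-\Delta)^{r/2}$. Orders add under composition. The commutator of an operator of order $r$ with
the scalar first-order operator $D_k$ has order $r$. An operator of order $r$ maps $W^{s+r,a}$
boundedly to $W^{s,a}$ for all real $s$ and $1<a<\infty$, where
$\|f\|_{W^{s,a}}=\|(1-\Delta)^{s/2}f\|_a$.

\paragraph{(A2) Stochastic flows \cite[Chapters 3 and 4]{Kunita}.}
For each $s\ge0$ the maps $\Phi_{s,t}$, $t\ge s$, are almost surely smooth volume-preserving
diffeomorphisms. They and their inverses are adapted, and continuous in $t$ in every $C^n$. Lifting
them to $\R^3$, one has for $2\le a<\infty$ and $0<\varepsilon\le1$, uniformly in $s$ and $x$,
\begin{equation}\label{flow}
\E\sup_{s\le t\le s+\varepsilon}\big(|\Phi_{s,t}(x)-x|+|\nabla\Phi_{s,t}(x)-I|\big)^a
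\le C_a\,\varepsilon^{a/2}.
\end{equation}
If $dY=Y_0\,dt+\sum_kY_k\,dB^k$, where $Y,Y_0,Y_k$ are adapted and continuous in every $C^n$, then
the It\^o--Wentzell formula reads
\begin{equation}\label{IW}
d(Y\circ\Phi)=\Big(Y_0+\sum_k\big(\tfrac12D_k^2Y+D_kY_k\big)\Big)\circ\Phi\,dt
+\sum_k(Y_k+D_kY)\circ\Phi\,dB^k .
\end{equation}

\paragraph{(A3) Linear equations in Hilbert space \cite[Chapter 7]{DZ}.}
Let $H_0,H_k$ be adapted, strongly continuous processes of bounded operators on a separable Hilbert
space, with norms dominated by a continuous adapted process. Then
$dV=H_0V\,dt+\sum_kH_kV\,dB^k$ has a unique continuous adapted solution, global in time, for every
deterministic initial value. After stopping, this is the existence theorem for Lipschitz
coefficients.

\paragraph{(A4) Interpolation.}
If $\frac{\theta+3/(2q)}{1+3/(2q)}\le\vartheta\le1$, then
\begin{equation}\label{GN}
\|f\|_{C^\theta}\lesssim\|f\|_{2q}^{1-\vartheta}\,\|f\|_{C^1}^{\vartheta}.
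\end{equation}
This Gagliardo--Nirenberg inequality follows by optimising
$\|f\|_\infty\lesssim\varepsilon^{-3/(2q)}\|f\|_{2q}+\varepsilon\|f\|_{C^1}$ over
$\varepsilon\in(0,1]$ and using
$\|f\|_{C^\theta}\lesssim\|f\|_\infty^{1-\theta}\|f\|_{C^1}^\theta$.

\end{document}
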